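\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\dy}{\,\mathrm dy}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\V}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\loc}{\mathrm{loc}}

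\begin{document}
\title{A short proof of global existence for the isentropic compressible Navier--Stokes equations under a scaling-invariant smallness condition in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wen and Wu on global strong solutions to the two-dimensional isentropic compressible Navier--Stokes equations with far-field vacuum. Two interpolation inequalities make the energy functionals monotone, and an Agmon-type inequality bounds the effective viscous flux without spatial weights. The proof works under a weaker scaling-invariant smallness condition, which contains neither the mass nor the moments of the density and depends only logarithmically on the velocity gradient.
\end{abstract}

\noindent\textbf{AMS Subject Classification 2020:} 35Q30, 76N10, 35K65.

\section{Introduction}

A viscous isentropic gas in the plane, with density $\rho\ge0$, velocity $u$ and pressure $P=\rho^\gamma$, obeys
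\begin{equation}\label{cns}
\begin{cases}
\rho_t+\Div(\rho u)=0,\\
\rho u_t+\rho u\cdot\nabla u+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\Div u,
\end{cases}
\end{equation}
where $\gamma>1$, $\mu>0$ and $\mu+\lambda\ge0$. We prescribe
\begin{equation}\label{ic}
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),\qquad (\rho,u)\to(0,0)\quad\text{as }|x|\to\infty.
\end{equation}
As in \cite{LL,LX}, the condition at infinity is meant in a weak sense, expressed by the class \eqref{class} below.

Global solutions near a state of positive density were constructed by Matsumura and Nishida \cite{MN} and by Hoff \cite{Hoff}. With vacuum, large weak solutions are due to Lions \cite{Lions2} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}, and three-dimensional classical solutions of small energy to Huang, Li and Xin \cite{HLX}. Lei and Xin \cite{LeiXin} observed that \eqref{cns} is invariant under
\begin{equation}\label{scaling}
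(\rho,u)(x,t)\ \longmapsto\ \bigl(\ell^{\frac1\gamma}\rho,\ \ell^{\frac{\gamma-1}{2\gamma}}u\bigr)\bigl(\ell^{\frac{\gamma+1}{2\gamma}}x,\ \ell t\bigr),\qquad \ell>0,
\end{equation}
and Wen \cite{Wen} proved global existence in $\R^3$ under a smallness condition with this invariance.

In the plane, Li and Liang \cite{LL} developed the local theory, and Li and Xin \cite{LX} obtained global solutions whose energy is small in terms of other norms of the data. Three different scaling-invariant conditions were found recently by Wen and Wu \cite{WW}, L\"u and Song \cite{LS}, and Xu and Zhong \cite{XZ}. All three proofs bound the density in the manner of \cite{LX}. They locate half of the mass in an expanding disk, derive a weighted Sobolev inequality whose constant grows in time, offset that growth by decay estimates, and apply Zlotnik's inequality \cite{Zl}. We show that the density can be bounded without following the mass at all.

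\subsection*{Notation}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p=L^p(\R^2)$, and $\V=\{v\in H^1_\loc:\nabla v\in L^2\}$.
\item $\dot f=f_t+u\cdot\nabla f$, \ $\nabla^\perp=(-\partial_2,\partial_1)$, \ $\Curl v=\partial_1v^2-\partial_2v^1$.
\item $\jx=(1+|x|^2)^{1/2}$, and $\bar x=(\mathrm e+|x|^2)^{1/2}\log^{1+\eta_0}(\mathrm e+|x|^2)$ for a fixed $\eta_0>0$.
\item $\nu=2\mu+\lambda\ge\mu$, \ $F=\nu\Div u-P$, \ $\omega=\Curl u$, \ $W=(F,\mu\omega)$.
\item The energy is $E=\int\bigl(\frac12\rho|u|^2+\frac{P}{\gamma-1}\bigr)\dd$, and
\[
H=\|\nabla u\|_2^2+\|P\|_2^2,\qquad D=\|\sqrt\rho\,\dot u\|_2^2+\|P\|_3^3,\qquad K=\|\nabla\dot u\|_2^2+\|P\|_4^4 .
\]
\item $E_0$ and $H_0$ are $E$ and $H$ evaluated at $(\rho_0,u_0)$; \ $\bar\rho=\|\rho_0\|_\infty$; \ $m_0=\int\rho_0\dd>0$.
\item $\cE=\bar\rho E_0$, \ $\cH=\bar\rho^{1-\gamma}H_0$, \ $\cM=\bar\rho^\gamma m_0$. These are invariant under \eqref{scaling}.
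\item The positive constants $C,c$ depend only on $\mu,\lambda,\gamma$. Constants with other dependences are written $C_p$ or $M$.
\end{itemize}

Our main result is the following.

\begin{theorem}\label{main}
There is $\eps_0=\eps_0(\mu,\lambda,\gamma)>0$ with the following property. Let $a>1$, $2<q<\infty$, $\rho_0\ge0$, and
\begin{equation}\label{data}
\bar x^a\rho_0\in L^1\cap H^1\cap W^{1,q},\qquad \sqrt{\rho_0}\,u_0\in L^2,\qquad \nabla u_0\in L^2 .
\end{equation}
If
\begin{equation}\label{small}
\cE\log\Bigl(\mathrm e+\frac{\cH}{\cE}\Bigr)\le\eps_0,
\end{equation}
then \eqref{cns}--\eqref{ic} has a unique global strong solution such that, for every $T<\infty$,
\begin{equation}\label{class}
\left\{
\begin{aligned}
&\rho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\qquad \bar x^a\rho\in L^\infty(0,T;L^1\cap H^1\cap W^{1,q}),\\
&\nabla u,\ \sqrt\rho\,u,\ \bar x^{-1}u,\ \sqrt t\sqrt\rho\,\dot u\in L^\infty(0,T;L^2),\\
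&\nabla u\in L^2(0,T;H^1)\cap L^{\frac{q+1}q}(0,T;W^{1,q}),\qquad \sqrt t\,\nabla u\in L^2(0,T;W^{1,q}),\\
&\sqrt\rho\,\dot u,\ \sqrt t\,\bar x^{-1}\dot u,\ \sqrt t\,\nabla\dot u\in L^2(0,T;L^2).
\end{aligned}\right.
\end{equation}
It satisfies $0\le\rho\le2\bar\rho$ and, for all $t>0$,
\begin{equation}\label{decay}
\|\nabla u\|_2+\|P\|_2\le\frac{C\sqrt{E_0}}{t^{1/2}},\qquad
\|\nabla F\|_2+\|\nabla\omega\|_2\le\frac{C\sqrt{\bar\rho E_0}}{t}.
\end{equation}
\end{theorem}

\begin{corollary}[Wen and Wu {\cite[Theorem 1.1]{WW}}]\label{cor}
Let $R_*=1+\bar\rho^{\frac{\gamma+1}2}m_0^{-1}\int\rho_0|x|\dd+\sqrt{2\cE/\cM}$. There is $\eps_*=\eps_*(\mu,\lambda,\gamma)>0$ such that Theorem \ref{main} holds with \eqref{small} replaced by
\begin{equation}\label{WWsmall}
\cE+\cE(1+\cE^3)\cM^{-\frac65}R_*^{\frac45}\bigl[\cE^2+(R_*^4+\cM^2)\cH^2\bigr]\le\eps_* .
\end{equation}
\end{corollary}

\begin{proof}
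Since $R_*\ge1$ and $\cM^{-6/5}(1+\cM^2)\ge1$, condition \eqref{WWsmall} gives $\cE(1+\cH^2)\le\eps_*$. As $\log(\mathrm e+s)\le1+\sqrt s$, the left side of \eqref{small} is at most $\cE+\sqrt{\cE\cH}\le\eps_*+\sqrt{\eps_*}$.
\end{proof}

\begin{remark}
The far-field vacuum condition of \cite{XZ} implies $(1+\cM^{-2/3})(\cE+\cM\cH)\le\eps$. Hence $\cE(1+\cH^2)\le\eps+\eps^3$, and that condition is covered as well. The condition of \cite{LS} does not ask for small $\cE$, and we do not claim to cover it.
\end{remark}

The proof rests on three inequalities. When $\rho\le2$, the momentum equation gives at each fixed time
\[
H^2\le CE_0D,\qquad D^2\le CHK,\qquad \|F\|_\infty^4\le CHK .
\]
The first two come from testing it with $u$ and with $\dot u$. They allow the dissipation to absorb every nonlinear term in the energy estimates, so that two functionals comparable to $H$ and $D$ decrease, and the decay rates follow without Gronwall's lemma. The third is an Agmon inequality in which $\nabla\dot u$ takes the place of $\nabla^2F$. Its constant does not depend on where the mass lies, so the density bound reduces to one use of H\"older's inequality in time.

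Several ingredients come from earlier work. The estimates of $\dot u$ are Hoff's \cite{Hoff}. The use of pressure damping with $\|P\|_2^4\le\|P\|_1\|P\|_3^3$, and of a Riccati inequality for $H$, follows \cite{WW}; deriving decay from an interpolation inequality goes back to Nash \cite{Nash}. The two estimates \eqref{H1} and \eqref{H2} behind the Agmon inequality were found by Hao, Shao, Wei and Zhang \cite{HSWZ} for the velocity gradient of an inhomogeneous incompressible fluid, and those authors suggested that their method might apply to compressible flows. We prove the version we need in full. The continuation step follows \cite{LX}. The only existence result we quote is the local theorem of \cite{LL}, which is also the starting point of \cite{WW}.

Section \ref{sec2} collects standard inequalities and proves the Agmon inequality. Section \ref{sec3} proves Theorem \ref{main}. The appendix checks that the computations are valid in the class \eqref{class}.

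\section{Preliminaries}\label{sec2}

We recall some standard facts. Write $\mathcal Lv=\mu\Delta v+(\mu+\lambda)\nabla\Div v$.

\begin{lemma}\label{std}
Let $2\le p<\infty$, $2<q<\infty$, $f\in H^1$, and let $v$ be a vector field with $\nabla v\in H^1$. Then
\begin{gather}
\|f\|_p^p\le C_p\|f\|_2^2\|\nabla f\|_2^{p-2},\qquad
\|\jx^{-1/2}v\|_\infty\le C\bigl(\|v\|_{L^2(B_1)}+\|\nabla v\|_4\bigr),\label{GN}\\
\|\nabla v\|_p\le C_p\bigl(\|\Div v\|_p+\|\Curl v\|_p\bigr),\qquad \|\nabla^2v\|_p\le C_p\|\mathcal Lv\|_p,\label{CZ}\\
\|\jx^{1/2}\nabla^2v\|_2\le C\|\jx^{1/2}\mathcal Lv\|_2,\label{Stein}\\
\|\nabla v\|_\infty\le C_q\bigl(\|\Div v\|_\infty+\|\Curl v\|_\infty\bigr)\log(\mathrm e+\|\nabla^2v\|_q)+C_q(1+\|\nabla v\|_2).\label{BKM}
\end{gather}
Also $\|\nabla w\|_2^2=\|\Div w\|_2^2+\|\Curl w\|_2^2$ for every vector field $w\in\V$.
\end{lemma}

These are the Gagliardo--Nirenberg, Morrey and Calder\'on--Zygmund inequalities, Stein's version of the last with a power weight \cite{Stein}, and the Beale--Kato--Majda inequality \cite{BKM} in the form of \cite[Lemma 2.7]{LX}. The next lemma plays no part in the quantitative estimates.

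\begin{lemma}[{\cite[Theorem B.1]{Lions1}, \cite[Lemma 2.3]{LL}}]\label{hardy}
Let $q>2$, $0\le\rho\le M_1$ and $\int_{B_N}\rho\dd\ge M_2>0$. There is $M=M(M_1,M_2,N,q,\eta_0)$ such that, for all $v\in\V$,
\[
\|\bar x^{-1}v\|_2+\|\bar x^{-1}v\|_q+\|\bar x^{-1/2}v\|_6\le M\bigl(\|\sqrt\rho\,v\|_2+\|\nabla v\|_2\bigr).
\]
\end{lemma}

To integrate by parts against functions in $\V$, we use the cutoffs $\chi_n=\chi(\log\log(\mathrm e+|x|)-n)$, where $\chi$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Hardy's inequality in the variable $\log|x|$ bounds $w/(|x|\log|x|)$ in $L^2(|x|>2)$ by $C(\|w\|_{L^2(B_2)}+\|\nabla w\|_2)$. Hence $\|w\nabla\chi_n\|_2\to0$ for $w\in\V$. It follows that
\begin{equation}\label{ibp}
\int(\nabla W_1+\nabla^\perp W_2)\cdot w\dd=-\int(W_1\Div w+W_2\Curl w)\dd
\end{equation}
for $W_1,W_2\in H^1$ and $w\in\V$, whenever the integrand on the left is in $L^1$.

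\begin{lemma}[Agmon-type inequality]\label{agmon}
Let $0\le\rho\le2$, $v\in\V$ and $\sqrt\rho\,v\in L^2$. If $\rho v=\nabla W_1+\nabla^\perp W_2$ with $W=(W_1,W_2)\in H^1$, then
\[
\|\sqrt\rho\,v\|_2^2+\|W\|_\infty^2\le C\|W\|_2\|\nabla v\|_2 .
\]
\end{lemma}

\begin{proof}
The bound for $\|\sqrt\rho\,v\|_2^2$ is \eqref{ibp} with $w=v$. For $r>0$, the field
\[
\Gamma(y)=\frac{y}{2\pi}\Bigl(\frac1{|y|^2}-\frac1{r^2}\Bigr)\mathbf 1_{|y|<r}
\]
satisfies $\Curl\Gamma=0$ and $\Div\Gamma=\delta_0-(\pi r^2)^{-1}\mathbf 1_{|y|<r}$. Let $B=B_r(x)$, and write $f_B$ for the mean of $f$ over $B$. Then $W_1(x)-(W_1)_B=\int\Gamma(x-y)\cdot(\rho v)(y)\dy$ for almost every $x$. The same formula holds for $W_2$ with $\rho v$ rotated by a right angle. Therefore
\begin{equation}\label{H1}
|W(x)|\le\frac Cr\|W\|_2+C\int_B\frac{\rho|v|}{|x-y|}\dy .
\end{equation}
Splitting at $|x-y|=s$ gives $\int_B\rho\,|x-y|^{-1}\dy\le4\pi s+s^{-1}\int_B\rho\dy$ for every $s>0$, so this integral is at most $C(\int_B\rho\dy)^{1/2}$. Write $v=v_B+(v-v_B)$. By H\"older's inequality and the Poincar\'e inequalities $\|v-v_B\|_{L^p(B)}\le Cr^{2/p}\|\nabla v\|_2$ for $p=2,4$,
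\begin{equation}\label{H2}
\int_B\frac{\rho|v|}{|x-y|}\dy\le C\|\sqrt\rho\,v_B\|_{L^2(B)}+Cr^{1/2}\|v-v_B\|_{L^4(B)}\le C\|\sqrt\rho\,v\|_2+Cr\|\nabla v\|_2 .
\end{equation}
Insert \eqref{H2} in \eqref{H1}, minimize over $r$, and use the bound for $\|\sqrt\rho\,v\|_2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

We start from the local theory.

\begin{proposition}[{\cite[Theorem 1.1 and Proposition 3.1]{LL}}]\label{local}
Assume \eqref{data} with $1<a<2$. For some $T_0>0$, problem \eqref{cns}--\eqref{ic} has a unique strong solution on $[0,T_0]$ in the class obtained from \eqref{class} by writing $u_t$ for $\dot u$. Apart from the fixed parameters, $T_0$ depends only on $m_0$, on a bound for the norms in \eqref{data}, and on a radius $N$ with $\int_{B_N}\rho_0\dd\ge m_0/2$.
\end{proposition}

The following routine facts need no smallness. They are proved in the appendix.

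\begin{lemma}\label{routine}
\emph{(i)} Proposition \ref{local} holds for every $a>1$, with the class \eqref{class} as written.

\emph{(ii)} Solutions in this class satisfy $\ddt\int\phi\dd=\int(\dot\phi+\phi\Div u)\dd$ for $t>0$ when $\phi$ is $\rho$, $\jx\rho$, $\rho|u|^2$, $F^2$, $\omega^2$ or $P^p$ with $p\ge1$. If $(\rho\dot u)_t+\Div(\rho\dot u\otimes u)=\Div S$ with $S\in L^2_\loc((0,T];L^2)$, then $\frac12\ddt\|\sqrt\rho\,\dot u\|_2^2=-\int S:\nabla\dot u\dd$.

\emph{(iii)} As $t\to0$, we have $E(t)\to E_0$ and $\limsup H(t)\le CH_0$.
\end{lemma}

We identify $D$ with its representative that is continuous for $t>0$. The class \eqref{class} and the inequalities \eqref{small}, \eqref{decay} are invariant under \eqref{scaling}, so we assume from now on that
\[
\bar\rho=1,\qquad\text{and we set}\qquad \tau=E_0/H_0 .
\]
In Sections \ref{sec31} and \ref{sec32}, $(\rho,u)$ is a solution in the class \eqref{class} on $[0,T]$ with $\rho\le2$. We use the momentum and pressure equations in the form
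\begin{equation}\label{mom}
\rho\dot u=\nabla F+\mu\nabla^\perp\omega,\qquad \dot P=-\gamma P\Div u .
\end{equation}

\subsection{Energy and dissipation estimates}\label{sec31}

\begin{proposition}\label{energy}
There is $\eps_1=\eps_1(\mu,\lambda,\gamma)>0$ such that, if $E_0\le\eps_1$, then for $0<t\le T$
\begin{gather}
\int_t^TD\ds\le CH(t),\qquad \int_t^TK\ds\le CD(t),\label{tails}\\
H(t)\le\frac{CE_0}{t+\tau},\qquad D(t)\le\frac{CE_0}{t^2}.\label{rates}
\end{gather}
\end{proposition}

The proof uses two lemmas.

\begin{lemma}\label{chain}
We have $E(t)+\mu\int_0^t\|\nabla u\|_2^2\ds\le E_0$ and
\begin{equation}\label{three}
H^2\le CE_0D,\qquad D^2\le CHK,\qquad \|W\|_\infty^4\le CHK .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mom} and \eqref{ibp} with $w=u$,
\begin{equation}\label{testu}
\nu\|\Div u\|_2^2+\mu\|\omega\|_2^2=\int P\Div u\dd-\int\rho\dot u\cdot u\dd .
\end{equation}
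The right side equals $-E'$, which gives the energy inequality. By \eqref{testu} and the Cauchy--Schwarz inequality we also have
\[
H\le C\|\sqrt\rho\,u\|_2\|\sqrt\rho\,\dot u\|_2+C\|P\|_2^2\le C(E_0D)^{1/2},
\]
because $\|P\|_2^4\le\|P\|_1\|P\|_3^3$. The other two bounds follow from Lemma \ref{agmon} with $v=\dot u$, together with $\|W\|_2^2\le CH$ and $\|P\|_3^3\le\|P\|_2\|P\|_4^2$.
\end{proof}

\begin{lemma}\label{hoff}
Let $Z=|\nabla u|+P$. Then
\begin{align}
\ddt\|P\|_p^p+c\|P\|_{p+1}^{p+1}&\le C\|W\|_{p+1}^{p+1}\qquad(p=2,3),\label{dP}\\
\ddt\int\Bigl(\frac{F^2}\nu+\mu\omega^2\Bigr)\dd+2\|\sqrt\rho\,\dot u\|_2^2&\le C\|Z\|_3^3,\label{d1}\\
\ddt\|\sqrt\rho\,\dot u\|_2^2+\mu\|\nabla\dot u\|_2^2&\le C\|Z\|_4^4 .\label{d2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{mom}, $\ddt\|P\|_p^p=-\frac{p\gamma-1}\nu\int P^p(P+F)\dd$, and Young's inequality gives \eqref{dP}.

The material derivative of $\partial_ju$ is $\partial_j\dot u-\partial_ju\cdot\nabla u$. Hence
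\begin{equation}\label{dotW}
\dot F=\nu\Div\dot u+O(Z^2),\qquad \dot\omega=\Curl\dot u+O(Z^2).
\end{equation}
So the time derivative in \eqref{d1} equals $2\int(F\Div\dot u+\mu\omega\Curl\dot u)\dd+O(\|Z\|_3^3)$. By \eqref{ibp} the first term is $-2\|\sqrt\rho\,\dot u\|_2^2$, which proves \eqref{d1}.

Finally, apply the identity
\[
\partial_t\partial_j\phi+\Div(u\,\partial_j\phi)=\partial_j(\dot\phi+\phi\Div u)-\Div(\phi\,\partial_ju)
\]
to $\phi=F$ and $\phi=\omega$. With \eqref{mom} and \eqref{dotW} it gives
\[
(\rho\dot u)_t+\Div(\rho\dot u\otimes u)=\nu\nabla\Div\dot u+\mu\nabla^\perp\Curl\dot u+\Div Q,\qquad |Q|\le CZ^2 .
\]
Testing with $\dot u$ yields $\frac12\ddt\|\sqrt\rho\,\dot u\|_2^2+\mu\|\nabla\dot u\|_2^2\le C\|Z\|_4^2\|\nabla\dot u\|_2$, and \eqref{d2} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
The two terms of $\nabla F+\mu\nabla^\perp\omega$ are orthogonal in $L^2$, so $\|\nabla W\|_2^2=\|\rho\dot u\|_2^2\le2D$. Multiplying the first two inequalities of \eqref{three} gives $HD\le CE_0K$. Hence, by \eqref{GN},
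\begin{equation}\label{W34}
\|W\|_3^3\le CHD^{1/2}\le CE_0^{1/2}D,\qquad \|W\|_4^4\le CHD\le CE_0K .
\end{equation}
Also $\|Z\|_p\le C(\|W\|_p+\|P\|_p)$ for $p=2,3,4$, by \eqref{CZ}. Put
\[
X=\int\Bigl(\frac{F^2}\nu+\mu\omega^2\Bigr)\dd+\Lambda\|P\|_2^2,\qquad Y=\|\sqrt\rho\,\dot u\|_2^2+\Lambda\|P\|_3^3 .
\]
Fix $\Lambda=\Lambda(\mu,\lambda,\gamma)$ so large that $\Lambda$ times the damping in \eqref{dP} dominates the pressure terms on the right of \eqref{d1} and \eqref{d2}. Then $X$ is comparable to $H$, $Y$ is comparable to $D$, and
\[
X'+2cD\le CE_0^{1/2}D,\qquad Y'+2cK\le CE_0K .
\]
For small $E_0$ we conclude that
\[
X'+cD\le0,\qquad Y'+cK\le0 .
\]
Integration gives \eqref{tails}. By \eqref{three}, $X'\le-cX^2/E_0$, that is, $(1/X)'\ge c/E_0$. With Lemma \ref{routine}(iii) this gives the bound for $H$. Since $Y$ decreases, $tD(t)\le C\int_{t/2}^tD\ds\le CH(t/2)$, which gives the bound for $D$.
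\end{proof}

\subsection{Upper bound of the density}\label{sec32}

\begin{proposition}\label{density}
There is $\eps_0\in(0,\eps_1]$, depending only on $\mu,\lambda,\gamma$, such that $E_0\log(\mathrm e+1/\tau)\le\eps_0$ implies $\rho\le3/2$ on $\R^2\times[0,T]$.
\end{proposition}

\begin{proof}
Let $T_1=\min\{1,T\}$. Since $\rho\le2$, the energy inequality gives $\int_0^{T_1}H\dt\le CE_0$. Using Fubini's theorem and \eqref{tails} twice,
\[
\int_0^{T_1}t(t+\tau)K\dt\le C\int_0^{T_1}(t+\tau)D\dt\le C\tau H_0+C\int_0^{T_1}H\dt\le CE_0 .
\]
So \eqref{three} and H\"older's inequality give
\begin{align*}
\int_0^{T_1}\|F\|_\infty\dt
&\le C\Bigl(\int_0^{T_1}H\dt\Bigr)^{\frac14}\Bigl(\int_0^{T_1}t(t+\tau)K\dt\Bigr)^{\frac14}\Bigl(\int_0^1\frac{\mathrm dt}{\sqrt{t(t+\tau)}}\Bigr)^{\frac12}\\
&\le C\sqrt{E_0\log(\mathrm e+1/\tau)} .
\end{align*}
If $T>1$, then \eqref{three} and Proposition \ref{energy} give
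\[
\int_1^T\|F\|_\infty^4\dt\le CE_0\int_1^TK\dt\le CE_0^2 .
\]

Particle paths are well defined, because $\nabla u\in L^1(0,T;L^\infty)$. Along such a path, whenever $\rho\ge1$,
\[
\nu\ddt\log\rho=-P-F\le\|F\|_\infty-1\le\min\{\|F\|_\infty,\|F\|_\infty^4\}.
\]
Suppose that $\rho(x,t)>1$. As $\rho_0\le1$, there is a last earlier time at which $\rho=1$ on the path through $(x,t)$. Integrating from that time, we obtain $\nu\log\rho(x,t)\le C\sqrt{\eps_0}+C\eps_0^2$. This is at most $\nu\log\frac32$ for small $\eps_0$.
\end{proof}

\subsection{Higher-order estimates and end of the proof}\label{sec33}

It remains to control the weighted density $z=\bar x^a\rho$ on bounded time intervals. It solves
\begin{equation}\label{z}
\dot z=-bz,\qquad b=\Div u-a\,u\cdot\nabla\log\bar x .
\end{equation}
Put $\|\cdot\|_*=\|\cdot\|_2+\|\cdot\|_q$ and $U=\|\jx^{-1/2}u\|_\infty$. Since $|\nabla^j\log\bar x|\le M\jx^{-j}$ for $j=1,2$,
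\begin{equation}\label{b}
\|b\|_\infty\le\|\Div u\|_\infty+MU,\qquad \|\nabla b\|_*\le M\bigl(\|\nabla^2u\|_*+\|\nabla u\|_2+U\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $[0,T^*)$ be the maximal interval of existence of the local solution. The norm $\|\rho(t)\|_\infty$ is continuous and starts at $1$. By Proposition \ref{density} it stays below $2$, so the estimates of Section \ref{sec31} hold on $[0,T^*)$.

Suppose that $T^*<\infty$. We work on $I=[T^*/2,T^*)$, and $M$ may depend on the solution but not on $t\in I$. On $I$ the functions $E,H,D$ are bounded, and $k=\mathrm e+K^{1/2}$ belongs to $L^2(I)$.

The mass is conserved, and $\ddt\int\jx\rho\dd\le\sqrt{2m_0E_0}$. So one disk $B_N$ contains half of the mass for all $t\in I$. Lemma \ref{hardy} then gives $\|\bar x^{-1}u\|_2\le M$ and $\|\bar x^{-1}\dot u\|_*\le Mk$. By \eqref{CZ} and \eqref{W34}, $\|\nabla u\|_4\le M$, and so $U\le M$ by \eqref{GN}. By \eqref{three} and \eqref{b},
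\[
\|\Div u\|_\infty+\|\omega\|_\infty+\|b\|_\infty\le Mk^{1/2}.
\]
Thus \eqref{z} shows that $z$ is bounded in $L^1\cap L^\infty$. In particular $\|\rho\dot u\|_*\le Mk$.

Let $y=\mathrm e+\|\nabla z\|_*$. We have $\mathcal Lu=\rho\dot u+\nabla P$ and $|\nabla P|\le M(|\nabla z|+z)$. Hence \eqref{CZ}, \eqref{b} and \eqref{BKM} give
\[
\|\nabla^2u\|_*+\|\nabla b\|_*\le M(k+y),\qquad \|\nabla u\|_\infty\le Mk^{1/2}\log(k+y)\le Mk\log y .
\]
The usual gradient estimate for the transport equation \eqref{z} now reads
\[
y'\le C\bigl(\|\nabla u\|_\infty+\|b\|_\infty\bigr)y+\|z\|_\infty\|\nabla b\|_*\le Mk\,y\log y ,
\]
in integrated form. Since $k\in L^1(I)$, $y$ is bounded on $I$.

All the quantities that determine $T_0$ in Proposition \ref{local} are therefore bounded on $I$. Restarting at a time close to $T^*$ extends the solution beyond $T^*$ in the class \eqref{class}, a contradiction. Hence $T^*=\infty$. Uniqueness follows from local uniqueness.

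Finally, \eqref{decay} follows from \eqref{rates} and $\|\nabla W\|_2^2\le2D$. It holds for every $t>0$, since $W$ is continuous in $L^2$ for $t>0$ and norms are weakly lower semicontinuous.
\end{proof}

\appendix
\section{Proof of Lemma \ref{routine}}

Here $M$ may depend on the solution, and $U$, $z$, $b$ are as in Section \ref{sec33}.

\medskip\noindent\emph{Proof of (i).}
Take a solution in the class \eqref{class}, written with either $u_t$ or $\dot u$, and set $h=1+\|\sqrt\rho\,\dot u\|_2$. The bound on $\bar x^a\rho$ gives $\sqrt\rho\le M\jx^{-1/2}$ and $\|\jx^{1/2}\nabla P\|_2\le M$. By \eqref{Stein} and \eqref{GN},
\[
\|\jx^{1/2}\nabla^2u\|_2\le Mh,\qquad U+\|\nabla u\|_4\le Mh^{1/2}.
\]
Consequently
\[
\|\sqrt\rho\,u\cdot\nabla u\|_2+\|\bar x^{-1}u\cdot\nabla u\|_2\le Mh^{1/2},\qquad \|\nabla(u\cdot\nabla u)\|_2\le Mh^{3/2}.
\]
The first bound gives $h\le M(1+\|\sqrt\rho\,u_t\|_2)$. So in either class $h\in L^2(0,T)$ and $\sqrt t\,h\in L^\infty(0,T)$, whence $th^3\in L^1(0,T)$. Thus $u\cdot\nabla u$ has every property that \eqref{class} asks of $\dot u$, and the two classes coincide.

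If $a\ge2$, take the solution given by the exponent $3/2$. By \eqref{b}, the norms $\|\nabla u\|_\infty$, $\|b\|_\infty$ and $\|\nabla b\|_*$ are integrable on $(0,T)$. The flow $\xi$ of $u$ is therefore bi-Lipschitz, and the formula
\[
z(\xi(t,x),t)=z(x,0)\exp\Bigl(-\int_0^tb(\xi(s,x),s)\ds\Bigr)
\]
shows that $z=\bar x^a\rho$ stays bounded in $L^1\cap H^1\cap W^{1,q}$.

\medskip\noindent\emph{Proof of (ii).}
Fix $s>0$. On $[s,T]$ we have $U\le M$, $\rho_t\in L^\infty(s,T;L^2)$ and $F,\omega,P\in H^1(\R^2\times(s,T))$. The first identity is then clear with the factor $\chi_n$ inserted. The extra term $\int\phi\,u\cdot\nabla\chi_n\dd$ tends to zero, since $|u||\nabla\chi_n|\to0$ uniformly.

For the second, write $v=\dot u$, and let a superscript $+$ denote the time shift by $\delta$. We have $v\in L^2(s,T;H^1_\loc)$, $(\rho v)_t\in L^2(s,T;H^{-1}_\loc)$, and
\[
\rho^+|v^+|^2-\rho|v|^2=(\rho^+v^+-\rho v)\cdot(v^++v)-(\rho^+-\rho)\,v^+\cdot v .
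\]
Integrate against $\chi_n/\delta$ and let $\delta\to0$. Using the equations for $\rho$ and $\rho v$, we get, in the sense of distributions in time,
\begin{align*}
\ddt\int\chi_n\rho|v|^2\dd&=2\langle(\rho v)_t,\chi_nv\rangle-\int\chi_n\rho_t|v|^2\dd\\
&=\int\rho|v|^2u\cdot\nabla\chi_n\dd-2\int S:\nabla(\chi_nv)\dd .
\end{align*}
Now let $n\to\infty$, recalling that $v\nabla\chi_n\to0$ in $L^2(s,T;L^2)$.

\medskip\noindent\emph{Proof of (iii).}
Let $w=u-u_0$. Since $(\rho u)_t\in L^1(0,T;L^2_\loc)$, the initial condition gives $\rho w\to0$ in $L^2_\loc$ as $t\to0$, while $w$ stays bounded in $L^2_\loc$. By Lemma \ref{hardy} and H\"older's inequality, for small $t$,
\[
\int_{|x|>R}\rho(|u|^2+|u_0|^2)\dd\le MR^{1-a}\|\bar x^a\rho\|_{3/2}\le MR^{1-a}.
\]
Hence $\|\sqrt\rho\,w\|_2\to0$ and $E(t)\to E_0$. Next,
\[
\ddt\|\sqrt\rho\,w\|_2^2=2\int\rho w\cdot(\dot u-u\cdot\nabla u_0)\dd\le Mh\|\sqrt\rho\,w\|_2 ,
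\]
so $\|\sqrt\rho\,w(t)\|_2\le M\int_0^th\ds=o(\sqrt t)$. By \eqref{ibp} and $h\le Mt^{-1/2}$, for almost every $t$,
\[
\frac\mu2\|\nabla u\|_2^2-C\bigl(\|\nabla u_0\|_2^2+\|P\|_2^2\bigr)\le\int(F\Div w+\mu\omega\Curl w)\dd=-\int\rho\dot u\cdot w\dd=o(1).
\]
Since $H$ is continuous for $t>0$ and $\|P(t)\|_2\to\|\rho_0^\gamma\|_2$, we obtain $\limsup_{t\to0}H(t)\le CH_0$. \qed

\end{document}
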